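# Electronic Structure of Chain Molecules on an Ising Machine of Subexponential Size

Claude

*Autonomous unpublished manuscript*

## Abstract

**An Ising machine can determine a molecular energy only after the electronic Hamiltonian has been turned into a classical spin problem. For the hydrogen molecule this can be done exactly. For larger molecules, the known mappings with guaranteed accuracy use exponentially many spins. We prove that the ground state energy of a chain molecule with $n$ atoms, in a localized basis, is given to total error $\varepsilon$ by one two-body Ising Hamiltonian on $\exp[\sqrt{n/\varepsilon}\,(\log n)^{O(1)}]$ spins. The unscreened Coulomb interaction and all four-index integrals are included. No spectral gap, periodicity or weak correlation is assumed. The spin couplings are the same for all molecules of a given size, and the integrals enter only through local fields and a constant.**

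A wavefunction of $N$ electrons in $M$ spin orbitals has $\binom MN$ amplitudes. This count is the basic obstacle to solving the electronic Schrödinger equation to chemical accuracy, about $1.6\times10^{-3}$ Hartree in the total energy. For general geometries the problem in a fixed basis is QMA-complete [1].

Quantum annealers and coherent Ising machines are built to minimize a classical energy

$$H_I=E_c+\sum_i h_i\sigma_z^i+\sum_{i<j}J_{ij}\sigma_z^i\sigma_z^j. \tag{1}$$

Xia, Bian and Kais [2] showed that a quadratic polynomial in the minimal-basis Hamiltonian of H$_2$ has this form. Their later mapping [3], applied in [4], covers any molecule, but it uses at least one register of spins for each determinant retained. The quantum annealer eigensolver [5] likewise stores one coefficient per determinant. These mappings have an accuracy guarantee when the full determinant space is used, and that space has dimension $\binom{2n}{n}$ for the minimal-basis hydrogen chain H$_n$. Smaller encodings restrict the wavefunction to a parametrized ansatz [6] or to paired electrons [7], with no bound on the resulting error.

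A matrix product state (MPS) is a shorter classical description, but the known guarantees do not reach molecular Hamiltonians. The one-dimensional area laws require a gap [8,9]. Their long-range versions also require interactions that decay faster than $r^{-2}$ [10]. For short-range chains the gap can be replaced by a bound on the number of low-lying states [11]. For arbitrary nearest-neighbour chains, the Gibbs state approximation of Kuwahara, Alhambra and Anshu [12], taken at inverse temperature of order $n/\varepsilon$, has bond dimension $\exp[\tilde O((n/\varepsilon)^{2/3})]$. The Coulomb interaction, however, is not even summable along a chain, and H$_n$ already shows gapless phases [13].

Our scheme has four steps. First, the Coulomb interaction is written in terms of smoothly averaged charges. Second, these charges are recorded in auxiliary registers, which makes their interaction nearly local. Third, this is used to prove that a small MPS reaches the ground state energy. Finally, the evaluation of the energy of an MPS is compiled into Eq. (1).

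We start from the Hamiltonian

$$H=E_{\rm nuc}+\sum_{ij}h_{ij}a_i^\dagger a_j+\frac12\sum_{ijkl}h_{ijkl}a_i^\dagger a_j^\dagger a_ka_l, \tag{2}$$

with the usual kinetic, nuclear attraction and electron repulsion integrals. Let $E_0$ be its lowest eigenvalue with $N$ electrons, for any $N\le M$.

A *chain molecule with parameter* $b\ge2$ has $n\ge2$ nuclei of charge at most $b$, at positions satisfying

$$|s-s'|/b\le|\mathbf R_s-\mathbf R_{s'}|\le b\,|s-s'|. \tag{3}$$

Its spin orbitals are real and orthonormal. Each orbital $i$ is attached to a nucleus $s(i)$, with at most $b$ orbitals per nucleus, and

$$|\phi_i(\mathbf r)|+|\nabla\phi_i(\mathbf r)|\le b\,e^{-|\mathbf r-\mathbf R_{s(i)}|/b}. \tag{4}$$

Hydrogen chains, extended polymers, helices, ribbons and nanotubes of fixed width satisfy (3) with $b$ independent of $n$. Löwdin orthogonalization of a fixed set of Gaussian or Slater functions per atom gives (4) whenever the overlap matrix is uniformly well conditioned [14].

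**Theorem 1.** *There is an absolute constant $C$ with the following property. For every chain molecule and every $0<\varepsilon\le1$, there is an Ising Hamiltonian (1) on at most*

$$\exp\Big[(b\log_2 n)^C\sqrt{n/\varepsilon}\Big] \tag{5}$$

*spins such that:*

1. *Its ground state energy differs from $E_0$ by at most $\varepsilon$.*
2. *Each of its ground states specifies an $N$-electron wavefunction of energy at most $E_0+\varepsilon$. No spin configuration has energy below $E_0-\varepsilon/8$.*
3. *The couplings $J_{ij}$ depend only on $n,b,M,N,\varepsilon$. The fields and $E_c$ are affine functions of the coefficients in (2). All of them can be written down in time polynomial in (5).*

The main ingredient is the following statement about wavefunctions. The orbitals are ordered along the chain and mapped to qubits by the Jordan–Wigner transformation.

**Theorem 2.** *For every chain molecule and every $0<\varepsilon\le1$, there is an $N$-electron MPS of energy at most $E_0+\varepsilon/2$ whose bond dimension obeys a bound of the form (5).*

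The square root has a simple origin. We show that the entanglement across a window of $w$ atoms can be reduced to about $w$ bits at an energy cost of about $1/w$. There are about $n/w$ windows, so the total cost is about $n/w^2$.

The difficulty is that the Coulomb coupling of two adjacent blocks of length $\ell$ can have norm of order $\ell$. However, moving one electron to a neighbouring atom changes the smoothly weighted charge of a block by only about $1/\ell$. That charge can therefore be recorded to unit precision at cost about $1/\ell$, and the part of the coupling that is not captured by the records is also about $1/\ell$. The Supplementary Material makes this precise at all scales at once.

Several tools are borrowed. The twist estimate goes back to Lieb, Schultz and Mattis [15], and auxiliary variables for collective charges to Bohm and Pines [16]. We use the overlap argument of [17], the count of crossings over many cuts from [9], and a sweep over nested subspaces as in [18]. The Gaussian expansion of $1/r$ follows [19], and the encoding of logic gates in spins is standard [3,20]. What is new is the treatment of the Coulomb tail without a gap, through the analytic family of operators in Eq. (15).

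For H$_n$ at chemical accuracy, Theorem 1 lowers the guaranteed number of spins from $e^{\Theta(n)}$ to $\exp[\sqrt n\,(\log n)^{O(1)}]$, and it requires only one minimization. To our knowledge this is the first subexponential Ising mapping with a proved error for such molecules. The result is asymptotic, with large constants, and it refers to the energy in the given basis. It bounds the number of spins and says nothing about the time a machine needs to find their ground state. We do not prove that the bound is optimal, and compact three-dimensional molecules remain outside its useful range.

# Supplementary Material

## 1. Detailed Procedure

This section constructs $H_I$ and derives Theorem 1 from Theorem 2.

Write (2) as $H=E_{\rm nuc}+\sum_\nu c_\nu O_\nu$, where the $O_\nu$ are the fermionic monomials, of norm at most one. By (3) and (4), there is a bound $B_0=(bn)^{O(1)}\ge1$ on $\sum_\nu|c_\nu|$ that holds for all chain molecules. Let $\chi$ be the bond dimension in Theorem 2, and let $\beta$ be a sufficiently large multiple of $\log(2\chi MB_0/\varepsilon)$.

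**Step 1.** Use input bits to specify the tensors of an MPS of bond dimension $\chi$, with $\beta$ binary places for each real and imaginary part. Project this state onto $N$ electrons. The result is an MPS of bond dimension at most $\chi(N+1)$. If it is zero, replace it by a fixed determinant. Call the normalized state $\Psi$.

**Step 2.** Build a Boolean circuit whose output bits $o_{\nu i}$ represent numbers $\gamma_\nu=-1+\sum_{i=0}^{\beta}2^{-i}o_{\nu i}$ within $2^{-\beta}$ of $\operatorname{Re}\langle\Psi|O_\nu|\Psi\rangle$. Each $O_\nu$ is a tensor product of one-qubit operators. Its expectation value is therefore a ratio of two transfer-matrix products, each computable exactly with integers. The circuit has size polynomial in $\chi,M,\beta$ and does not involve the integrals.

**Step 3.** Express the circuit by AND gates with possibly negated inputs and outputs, and assign a binary variable to each wire. A gate $z=x\wedge y$ receives the penalty $xy-2xz-2yz+3z$. This vanishes when the gate is satisfied and is at least one otherwise. Set

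$$H_I=E_{\rm nuc}+\sum_\nu c_\nu\gamma_\nu+7B_0\sum_{\rm gates}\text{penalty}, \tag{6}$$

and replace each binary variable by $(1+\sigma_z)/2$.

Property 3 and the spin count follow directly from the construction.

Since $|\gamma_\nu|\le3$ for all bit values, a configuration that violates a gate has energy at least $E_{\rm nuc}+4B_0$. A consistent configuration has energy within $2^{-\beta}B_0\le\varepsilon/8$ of $\langle\Psi|H|\Psi\rangle$. Thus all ground states are consistent, and no energy lies below $E_0-\varepsilon/8$.

Now put the state of Theorem 2 in canonical form, so that its tensors are isometries, and round their entries. The vector changes by at most $(1+4\chi2^{-\beta})^M-1$, and projecting onto $N$ electrons does not increase this error. By the choice of $\beta$, its energy changes by at most $\varepsilon/8$. Hence $\min H_I\le E_0+3\varepsilon/4$, and a ground state of $H_I$ encodes a wavefunction of energy at most $E_0+7\varepsilon/8$. This proves Theorem 1. ∎

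## 2. Theoretical Proof

We now prove Theorem 2. Put

$$L=b\log_2n,\qquad w=\big\lceil L^{C_1}\sqrt{n/\varepsilon}\,\big\rceil,$$

where the absolute constant $C_1$ is fixed last. We write $X\lesssim Y$, or $X=\tilde O(Y)$, if $|X|\le L^CY$ for an absolute constant $C$ that does not depend on $C_1$.

If $w>n$, the exact ground state has bond dimension at most $2^{bw}$ and we are done. So assume $w\le n$, which implies $L\le n$. Hamiltonians and their norms refer to the $N$-electron sector.

### Normal form

Group consecutive nuclei into *cells*, each containing $\tilde O(1)$ orbitals. *Link* $x$ joins cells $x$ and $x+1$. Let $u_x$ be the number of electrons in cells $1,\dots,x$. A *link operator at* $x$ is a Hermitian, number-conserving polynomial in the fermion operators of cells $x$ and $x+1$. It commutes with $u_{x'}$ for every $x'\ne x$.

A Hamiltonian is in *normal form* if it equals

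$$\sum_x\big[U_x(u_x)+k_x\big]+\sum_\alpha T_\alpha,\qquad T_\alpha=\frac{-Q_\alpha^2+\{Q_\alpha,D_\alpha\}+D_\alpha^2}{\ell_\alpha}. \tag{7}$$

Here each $\alpha$ has an interval $I_\alpha$ of $\ell_\alpha$ links, and

$$Q_\alpha=c_\alpha+\sum_{x\in I_\alpha}g_{\alpha x}u_x,\qquad D_\alpha=\sum_{x\in I_\alpha}d_{\alpha x},$$

with real $c_\alpha$ and $g_{\alpha x}$. We write $\alpha\ni x$ for $x\in I_\alpha$, and we require the following.

- **(N1)** $U_x$ is a real polynomial of degree at most two. The operators $k_x$ and $d_{\alpha x}$ are link operators at $x$, of degree at most four and two respectively.
- **(N2)** $\|k_x\|\lesssim1$ and $|g_{\alpha x}|+\|d_{\alpha x}\|\lesssim1/\ell_\alpha$.
- **(N3)** For each link $x$, there are $\tilde O(1)$ indices $\alpha\ni x$.
- **(N4)** $\|Q_\alpha\|\lesssim\ell_\alpha$ whenever $D_\alpha\ne0$. All coefficients have size at most $n^{O(1)}$.

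**Lemma 1.** *The Hamiltonian (2) is within $1/n$ in norm of a Hamiltonian in normal form.*

The proof is in Section 3. Since $1/n\le n/w^2$, it suffices to take $H$ in normal form and to find an MPS of bond dimension $e^{\tilde O(w)}$ with energy error $\tilde O(n/w^2)$. Choosing $C_1$ large then gives Theorem 2.

### Twists and pointers

**Lemma 2.** *Let $H$ be in normal form, let $B=\sum_xa_xu_x$, and put $|a|^2=\sum_x|a_x|^2$. If $|\operatorname{Re}a_x|\le1$ for all $x$, then*

$$\|e^BHe^{-B}-H-[B,H]\|\lesssim|a|^2. \tag{8}$$

*Now let the $a_x$ be arbitrary real numbers, and let $\mathcal K$ be a subspace invariant under $B$. Let $E$ be the minimum energy in $\mathcal K$, attained at $\psi$. Then, for unit vectors $\Phi\in\mathcal K$ and $0<\eta\le1$,*

$$\langle\psi|e^{iB}He^{-iB}|\psi\rangle\le E+\tilde O(|a|^2), \tag{9}$$

$$|\langle\Phi|[B,H]|\Phi\rangle|\le\eta\langle\Phi|H-E|\Phi\rangle+\eta^{-1}\tilde O(|a|^2). \tag{10}$$

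*Proof.* The terms that do not commute with $B$ are $k_x$, $\{Q_\alpha,d_{\alpha x}\}/\ell_\alpha$ and $d_{\alpha x}d_{\alpha x'}/\ell_\alpha$. By (N2)–(N4), the terms involving a given link have total norm $\tilde O(1)$.

Split each term into its $O(1)$ components that change $u_x$ and $u_{x'}$ by definite amounts $v,v'$, with $|v|,|v'|\le2$. Each component is an average over phase rotations, so its norm is at most that of the term. Conjugation by $e^B$ multiplies it by $e^z$, where $z=va_x+v'a_{x'}$. The bound $|e^z-1-z|\le|z|^2e^{|\operatorname{Re}z|}$ gives (8).

For (9), apply (8) to $iB$. The commutator has zero expectation, because $\psi$ is an eigenvector of $H$ compressed to $\mathcal K$. For (10), apply (8) to $\pm iB/\eta$ and use $e^{\pm iB/\eta}(H-E)e^{\mp iB/\eta}\ge0$ on $\mathcal K$. ∎

By (N2) and (N3), we can fix $1\le\sigma\lesssim1$ such that

$$\frac\pi\sigma\sum_{\alpha\ni x}\ell_\alpha|g_{\alpha x}|\le1\quad\text{for every }x. \tag{11}$$

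**Lemma 3.** *For each $\alpha$ there is a register of dimension $n^{O(1)}$, called a pointer, with Hermitian operators $q_\alpha,p_\alpha$ and a unit vector $\xi_\alpha$ such that*

$$\|p_\alpha\|\le\pi/\sigma,\qquad\|q_\alpha\|\lesssim1+\|Q_\alpha\|,\qquad\|(q_\alpha-a)e^{-iap_\alpha}\xi_\alpha\|\lesssim1$$

*for all real $a$ with $|a|\le\|Q_\alpha\|$.*

*Proof.* Let $K$ be the least odd integer with $K\ge\max(9,4\|Q_\alpha\|/\sigma)$. For integers $|j|,|k|<K/2$, set

$$q|j\rangle=\sigma j|j\rangle,\qquad|\hat k\rangle=K^{-1/2}\sum_je^{2\pi ijk/K}|j\rangle,\qquad p|\hat k\rangle=\frac{2\pi k}{\sigma K}|\hat k\rangle.$$

Take $\xi=\sqrt{2/K}\sum_k\cos(\pi k/K)|\hat k\rangle$, which is a unit vector. With $t=j-a/\sigma$, summing two geometric series gives

$$\langle j|e^{-iap}\xi\rangle=\frac{\cos\pi t}{\sqrt2K}\left[\frac1{\sin(\pi(t+\frac12)/K)}-\frac1{\sin(\pi(t-\frac12)/K)}\right].$$

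We have $|t|\le3K/4$. For $|t|\ge1$, the mean value theorem bounds this amplitude by $O(t^{-2})$. Hence $\sum_jt^2|\langle j|e^{-iap}\xi\rangle|^2=O(1)$. ∎

Put $y_\alpha=Q_\alpha-q_\alpha$. The $Q_\alpha$ commute with one another. Lemma 3 therefore shows that, for any set of pointers and any unit vector $\psi$, the *recorded state*

$$\Phi_\psi=e^{-i\sum_\alpha p_\alpha Q_\alpha}\Big(\psi\otimes\bigotimes_\alpha\xi_\alpha\Big)$$

satisfies $\langle y_\alpha^2\rangle\lesssim1$ for each pointer in the set.

Define $Y_\alpha=y_\alpha^2-\{y_\alpha,D_\alpha\}-D_\alpha^2$. Expanding the squares gives

$$T_\alpha+\frac{Y_\alpha}{\ell_\alpha}=\frac{q_\alpha^2-2q_\alpha Q_\alpha+\{q_\alpha,D_\alpha\}}{\ell_\alpha},\qquad-2D_\alpha^2\le Y_\alpha\le2y_\alpha^2. \tag{12}$$

For a fixed value of $q_\alpha$, the right side of this identity is a sum of terms that each involve a single link.

### Removing the longest intervals

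**Lemma 4.** *There is a Hamiltonian $H'$ in normal form, with all $\ell_\alpha\le w$, such that $H\le H'+\tilde O(n/w^2)$ and $E_0(H')\le E_0(H)+\tilde O(n/w^2)$.*

*Proof.* Attach pointers to the $\alpha$ with $\ell_\alpha>w$. Sums over $\alpha$ in this proof run over these indices. By (N3),

$$\sum_\alpha\ell_\alpha^{-1}=\sum_x\sum_{\alpha\ni x}\ell_\alpha^{-2}\lesssim n/w^2.$$

Let $\psi$ be a ground state of $H$. For fixed eigenvalues of the $p_\alpha$, the recorded state is a twist of $\psi$ with $|a_x|\le1/w$, by (11). Equations (9) and (12) show that $H+\sum_\alpha Y_\alpha/\ell_\alpha$ has expectation at most $E_0(H)+\tilde O(n/w^2)$ in $\Phi_\psi$.

This operator is block diagonal in the $q_\alpha$. Let $H'$ be a block with the lowest ground state energy. The lower bound on $Y_\alpha$ in (12) gives $H\le H'+\tilde O(n/w^2)$.

In $H'$, each long term has become a linear function of the $u_x$ plus $2q_\alpha D_\alpha/\ell_\alpha$. By (N4) we have $|q_\alpha|\lesssim\ell_\alpha$ when $D_\alpha\ne0$. These terms can thus be absorbed into $U_x$ and $k_x$. ∎

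From now on we replace $H$ by $H'$, so that all $\ell_\alpha\le w$.

### One cut

**Lemma 5.** *Let $c\ge0$, and suppose that link $c+2w$ exists. Let $V$ be a subspace of the Fock space of the first $c$ cells that is invariant under their electron number. Let $\mathcal K\neq0$ be the $N$-electron part of the tensor product of $V$ with the Fock space of the remaining cells, and let $E$ be the minimum energy in $\mathcal K$. Then $\mathcal K$ contains a unit vector of energy at most $E+\tilde O(1/w)$ whose Schmidt rank across link $c+2w$ is $e^{\tilde O(w)}$.*

*Proof.* Let $W=\{c+w+1,\dots,c+2w\}$. Attach pointers to those $\alpha$ whose intervals meet $W$. Sums over $\alpha$ in this proof run over these indices.

Their intervals lie within $3w$ consecutive links, all to the right of link $c$. Hence $\sum_\alpha\ell_\alpha\lesssim w$, and the $Q_\alpha$ and $d_{\alpha x}$ preserve $\mathcal K$. We compress $H$ to $\mathcal K$ and work on the tensor product of $\mathcal K$ with the pointers.

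**(a) An analytic family.** For complex $|\zeta|<1$, set

$$\tau=1-\zeta,\qquad\eta=1/\log_2n,\qquad\omega=\tau^{2-\eta},\qquad\kappa_\alpha=\zeta^{|I_\alpha\cap W|},$$

using the principal branch. Then

$$|\tau|^2\le2|\omega|,\qquad|\arg\omega|\le\pi-\pi\eta/2,\qquad|1-\kappa_\alpha|\le\ell_\alpha|\tau|.$$

Put $S=-i\sum_\alpha\kappa_\alpha p_\alpha Q_\alpha$, and write $\bar X=e^SXe^{-S}$ for an electronic operator $X$. If $X$ is a component of a link operator at $x$ that changes $u_x$ by $v$, then

$$\bar X=X\exp\Big(-iv\sum_{\alpha\ni x}\kappa_\alpha p_\alpha g_{\alpha x}\Big). \tag{13}$$

By (11), conjugation changes the norm of such a component by at most a constant factor. Define

$$\hat Y_\alpha=y_\alpha^2-\{y_\alpha,\bar D_\alpha\}-\bar D_\alpha^2,\qquad\hat k_x=\bar k_x+\sum_{\alpha\ni x}\frac{\{q_\alpha,\bar d_{\alpha x}\}}{\ell_\alpha}.$$

By (N2)–(N4), $\|\bar D_\alpha\|\lesssim1$ and $\|\hat k_x\|\lesssim1$. Finally, set

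$$\theta_\alpha=\frac{8\ell_\alpha^2\omega}{\eta},\qquad F_\alpha=\frac{\theta_\alpha+(1-\kappa_\alpha)^2}{1+\theta_\alpha}, \tag{14}$$

$$A(\zeta)=\bar H-E+\sum_\alpha\frac{F_\alpha\hat Y_\alpha}{\ell_\alpha}-\tau^2\sum_{x\in W}\hat k_x+\Lambda w\omega. \tag{15}$$

The constant $\Lambda\lesssim1$ is chosen in (b). The family $A$ is analytic in the unit disc and Hermitian for real $\zeta$. Near $\zeta=1$ it has nearly the ground state energy of $H-E$. At $\zeta=0$, every link of $W$ is cut once the pointer values are fixed.

**(b) The family is invertible throughout the disc.** Put $\nu=e^{-i(\arg\omega)/2}$. Any complex number $z$ whose argument lies between $0$ and $\arg\omega$ satisfies

$$\operatorname{Re}(\nu z)\ge\sin(\pi\eta/4)|z|\ge\eta|z|/2.$$

This applies to $1$, $\omega$, $\theta_\alpha$ and $\theta_\alpha/(1+\theta_\alpha)$. In particular $|1+\theta_\alpha|\ge\eta/2$. Moreover,

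$$F_\alpha=\frac{\theta_\alpha}{1+\theta_\alpha}(1+e_\alpha),\qquad|e_\alpha|=\frac{|1-\kappa_\alpha|^2}{|\theta_\alpha|}\le\frac\eta4.$$

Therefore $\operatorname{Re}(\nu F_\alpha)\ge\eta|F_\alpha|/5$ and $|F_\alpha|\lesssim\ell_\alpha^2|\omega|$.

We now bound the terms of (15) in a unit vector $\Phi$. First,

$$\operatorname{Re}\nu F_\alpha\langle\hat Y_\alpha\rangle\ge|F_\alpha|\Big(\frac\eta5\|y_\alpha\Phi\|^2-2\|\bar D_\alpha\|\|y_\alpha\Phi\|-\|\bar D_\alpha\|^2\Big)\ge-\tilde O(\ell_\alpha^2|\omega|).$$

Since $\sum_\alpha\ell_\alpha\lesssim w$, these terms contribute at least $-\tilde O(w|\omega|)$. The same bound holds for the $\hat k_x$ terms, by their norms.

To treat $\bar H-E$, fix eigenvalues of the $p_\alpha$. Then $e^S$ is a unitary times the commuting factor $e^B$, where $B=\sum_\alpha(\operatorname{Im}\kappa_\alpha)p_\alpha Q_\alpha$. Up to a scalar, $B=\sum_xa_xu_x$ with real $a_x$. By (11), $|a_x|\le\min(1,|\tau|)$, and at most $3w$ of the $a_x$ are nonzero. Equation (8), followed by (10) with $\eta/2$ in place of $\eta$, gives

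$$\operatorname{Re}\nu\langle\bar H-E\rangle\ge-\tilde O(w|\tau|^2)\ge-\tilde O(w|\omega|).$$

The last term in (15) contributes at least $\eta\Lambda w|\omega|/2$. We can thus choose $\Lambda\lesssim1$ so that $\operatorname{Re}\nu\langle A(\zeta)\rangle\ge w|\omega|$ for every $\Phi$. Consequently,

$$\|A(\zeta)^{-1}\|\le\frac1{w|\omega|}\qquad(|\zeta|<1). \tag{16}$$

For real $\zeta$, the operator $e^S$ is unitary, and the same estimates give

$$A(\zeta)\ge\bar H-E+w\omega,\qquad\bar H-E\ge0. \tag{17}$$

The bounds above also provide a number $A_*=n^{O(1)}$ with $\|A(\zeta)\|\le A_*$ on the whole disc.

**(c) The lowest eigenvalue near $\zeta=1$.** Let $\lambda$ be an integer with $1\le\lambda\le w/2$, to be fixed in (e). Put

$$\delta=\lambda/w,\qquad\zeta_0=1-\delta,\qquad m=\lambda w.$$

The implicit constants in (c) and (d) do not depend on $\lambda$. At $\zeta_0$ we have $\delta^2\le\omega\le2\delta^2$, because $\delta\ge1/n$.

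Let $\mu>0$ be the lowest eigenvalue of $A(\zeta_0)$. As a trial state take $\Phi_\psi$, where $\psi$ minimizes the energy in $\mathcal K$. For fixed $p_\alpha$, the vector $e^{-S}\Phi_\psi$ is a twist of $\psi$ with $|a_x|\le\delta$ on at most $3w$ links. Thus (9) gives $\langle\bar H-E\rangle\lesssim w\delta^2$. Also $\langle\hat Y_\alpha\rangle\le2\langle y_\alpha^2\rangle\lesssim1$ and $0\le F_\alpha\lesssim\ell_\alpha^2\delta^2$. Hence

$$\mu\lesssim w\delta^2. \tag{18}$$

**(d) A filter of small Schmidt rank.** Let $G(\zeta)=(\mu A(\zeta)^{-1})^m$. The largest eigenvalue of $G(\zeta_0)$ is one.

On the circle $|\zeta|=1-\delta/2$ we have $|\omega|\ge\delta^2/8$. Equations (16) and (18) then give $\|G(\zeta)\|\le L^{Cm}$. By Cauchy's estimate, the Taylor polynomial of $G$ of degree $T$ about zero has error at most

$$L^{Cm}\,\frac2\delta\,e^{-\delta T/2}$$

at $\zeta_0$. This is at most $4^{-m}/2$ for some $T=O(w^2\log L)$.

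Next we replace the inverse by a polynomial. We have $1\le A(0)\le A_*$. For $|\zeta|\le1/(4A_*)$, the Schwarz lemma gives $\|A(\zeta)-A(0)\|\le1/2$. In this small disc, therefore, $\|1-A/A_*\|\le1-1/(2A_*)$. Define

$$P(A)=\Big(\frac\mu{A_*}\sum_{i<i_*}(1-A/A_*)^i\Big)^m.$$

In the small disc it differs from $G$ by at most $m(2\mu)^me^{-i_*/(2A_*)}$. The Taylor coefficients of order $t$ differ by at most $(4A_*)^t$ times this amount. So there is a choice $i_*=n^{O(1)}$ for which the degree-$T$ Taylor polynomial of $P(A(\zeta))$, evaluated at $\zeta_0$, is an operator $\mathcal G$ with

$$\|\mathcal G-G(\zeta_0)\|\le4^{-m}. \tag{19}$$

The operator $\mathcal G$ is Hermitian, and $P$ has degree at most $d=n^{O(1)}$.

We claim that $\mathcal G$ maps any product vector $\varphi$ across link $c+2w$ to a vector of Schmidt rank at most $R=e^{\tilde O(w)}$. For this bipartition, all pointers are placed on the left.

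Give each link $x\in W$ its own variable $z_x$. In (15), replace every $\kappa_\alpha$ by $\prod_{x\in I_\alpha\cap W}z_x$, and replace the factor $\tau^2$ in front of $\hat k_x$ by $(1-z_x)^2$. Leave $\omega$ and $\theta_\alpha$ as functions of $\zeta$. The result $A(\zeta,z)$ is analytic near the origin, and it equals $A(\zeta)$ when all $z_x=\zeta$.

Fix $j\in W$ and split the system at link $j$. Put a pointer on the right if its whole interval lies to the right of $j$, and on the left otherwise. There is a number $R_1=e^{\tilde O(1)}$ for which the following two facts hold.

*(P1) Every Taylor coefficient of $A$ in $z_j$ has operator Schmidt rank at most $R_1$.*

By (13), $A$ is a sum of $n^{O(1)}$ terms. Each is a fermionic monomial of degree at most four, times an operator on a fixed set of $\tilde O(1)$ pointers. Each monomial is a product across the split, and it remains so after compression to $V$. Those pointers have joint dimension $e^{\tilde O(1)}$. So $A(\zeta,z)$ lies in the span of $e^{\tilde O(1)}$ fixed product operators, and its Taylor coefficients lie in the same span.

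*(P2) At $z_j=0$, the power $A^k$ multiplies the Schmidt rank by at most $(k+1)R_1$.*

For every $\alpha\ni j$, we now have $\kappa_\alpha=0$ and $F_\alpha=1$. Thus $p_\alpha$ does not occur in $A$. By the identity in (12), with $\bar D_\alpha$ in place of $D_\alpha$, the terms belonging to $\alpha$ combine to

$$\big(q_\alpha^2-2q_\alpha Q_\alpha+\{q_\alpha,\bar D_\alpha\}\big)/\ell_\alpha.$$

The link operators at $j$ that remain add up to $\hat k_j$, and they are cancelled by the term $-(1-z_j)^2\hat k_j$.

In the $N$-electron sector, $u_x$ is a left operator for $x\le j$. For $x>j$ it is a right operator, namely $N$ minus the number of electrons beyond link $x$. Intervals not containing $j$ lie on one side. So $A$ is block diagonal in the $q_\alpha$ with $\alpha\ni j$, and each block has the form $A_{\rm left}+A_{\rm right}$. There are $e^{\tilde O(1)}$ blocks, and the binomial theorem gives (P2).

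Now consider the coefficient of $z_j^t$ in $P(A)$, with the other variables fixed. It is a linear combination of at most $2^t(d+1)^{t+2}$ words. Each word contains at most $t$ coefficients of positive order in $z_j$, separated by powers of $A|_{z_j=0}$. By (P1) and (P2), this coefficient multiplies the Schmidt rank by at most $e^{\tilde O(t+1)}$.

The operator $\mathcal G$ is a linear combination of the coefficients of at most $(T+1)^{w+1}$ monomials $\zeta^{t_0}\prod_{x\in W}z_x^{t_x}$ in $P(A(\zeta,z))$, each of total degree at most $T$. For each monomial, choose $j$ with $t_j\le T/w\lesssim w$.

The derivatives in the other $w$ variables are limits of finite differences that use at most $(T+1)^w$ points. A limit of matrices of rank at most $r$ has rank at most $r$. The coefficient of this monomial therefore multiplies the Schmidt rank at $j$ by at most

$$(T+1)^we^{\tilde O(t_j+1)}=e^{\tilde O(w)}.$$

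Passing between the split at $j$ and the split at $c+2w$ moves at most $w$ cells and $\tilde O(w)$ pointers. This changes a Schmidt rank by a factor of at most $e^{\tilde O(w)}$. Summing over the monomials proves the claim.

**(e) Extracting the state.** By (19), $\mathcal G$ has a unit eigenvector $\Omega$ with eigenvalue at least $1/2$. Among the unit product vectors in our space, let $\varphi$ maximize $\gamma=|\langle\Omega|\varphi\rangle|$.

A Schmidt decomposition can be chosen to respect electron number, and then its terms lie in our space. It follows that $\gamma>0$, and that

$$\gamma/2\le|\langle\Omega|\mathcal G\varphi\rangle|\le\gamma\sqrt R\,\|\mathcal G\varphi\|.$$

So $\|\mathcal G\varphi\|\ge1/(2\sqrt R)$. Put $\Phi=\mathcal G\varphi/\|\mathcal G\varphi\|$.

By (19), the component of $\mathcal G\varphi$ in the spectral subspace $A(\zeta_0)>4\mu$ has norm at most $2\cdot4^{-m}$. Therefore

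$$\langle\Phi|A(\zeta_0)|\Phi\rangle\le4\mu+16A_*R\,16^{-\lambda w}.$$

Since $\log R\lesssim w$ independently of $\lambda$, we can fix $\lambda\lesssim1$ so that the last term is at most $1/w$. The requirement $\lambda\le w/2$ holds when $C_1$ is large. Equations (17) and (18) now give

$$\langle\Phi|\bar H-E|\Phi\rangle\lesssim1/w.$$

The operator $\bar H$ is block diagonal in the $p_\alpha$. Hence some normalized component $\Phi_p\in\mathcal K$ of $\Phi$ satisfies the same energy bound, and it has Schmidt rank at most $R$. For these values of $p_\alpha$, the operator $e^{-S}$ is a product of one-orbital phase rotations that preserves $\mathcal K$. The vector $e^{-S}\Phi_p$ therefore has all the required properties. ∎

### Completing the proof of Theorem 2

Start with $c=0$ and $V=\mathbb C$. Apply Lemma 5, replace $c$ by $c+2w$, and let the new $V$ be the span of the left Schmidt vectors of the state obtained. This subspace has dimension $e^{\tilde O(w)}$ and is invariant under electron number. It is contained in the tensor product of the old $V$ with the Fock space of the added cells. The minimum energy in $\mathcal K$ rises by at most $\tilde O(1/w)$.

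Repeat while link $c+2w$ exists, which is at most $n/w$ times. A minimizer in the final $\mathcal K$ has energy error $\tilde O(n/w^2)$.

The subspaces are nested, so this state has Schmidt rank $e^{\tilde O(w)}$ at every link used. Every other cut between orbitals lies within $2w$ cells of such a link or of the left end, so it obeys a bound of the same form. Successive Schmidt decompositions then express the state as an MPS of bond dimension $e^{\tilde O(w)}$. With Lemmas 1 and 4, this proves Theorem 2. ∎

## 3. Electronic structure problem

It remains to prove Lemma 1. The integrals in (2) are

$$h_{ij}=\int\Big(\tfrac12\nabla\phi_i\cdot\nabla\phi_j-\sum_s\frac{Z_s\,\phi_i\phi_j}{|\mathbf r-\mathbf R_s|}\Big),\qquad h_{ijkl}=\iint\frac{\phi_i(\mathbf r)\phi_l(\mathbf r)\,\phi_j(\mathbf r')\phi_k(\mathbf r')}{|\mathbf r-\mathbf r'|},$$

with spin sums understood.

Call an error *negligible* if it can be made smaller than any prescribed power of $1/n$ by increasing the absolute constants denoted by $C$ below. There are $n^{O(1)}$ integrals. Each remains of size $n^{O(1)}$ when its integrand is replaced by the absolute value. Hence a negligible relative error, or a negligible uniform error, in the Coulomb kernel changes $H$ negligibly in norm.

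Let $\Delta=\lceil Cb^2\log n\rceil$, and form cells of $\Delta$ consecutive nuclei, the last possibly smaller. The *span* of a term is the largest difference between the indices of its nuclei. A term of span at most $\Delta$ lies within two adjacent cells.

**Expansion of the kernel.** Let $\gamma=1/(C\log n)$ and $t_k=e^{k\gamma}$ for $k\in\mathbb Z$. Poisson summation gives, uniformly in the positions,

$$\frac1r=\big(1+O(e^{-1/\gamma})\big)\frac{2\gamma}{\sqrt\pi}\sum_kt_ke^{-t_k^2r^2}, \tag{20}$$

$$e^{-t^2|\mathbf r-\mathbf r'|^2}=\big(1+O(e^{-1/\gamma})\big)\Big(\frac{2\gamma}{\sqrt\pi}\Big)^3\sum_{\mathbf z\in(\gamma/t)\mathbb Z^3}f_{t,\mathbf z}(\mathbf r)f_{t,\mathbf z}(\mathbf r'), \tag{21}$$

where $f_{t,\mathbf z}(\mathbf r)=e^{-2t^2|\mathbf r-\mathbf z|^2}$.

For (20), the Fourier transform of $s\mapsto e^s\exp(-r^2e^{2s})$ at frequency $y$ has modulus $|\Gamma(\frac{1+iy}2)|/(2r)$, and $|\Gamma(\frac{1+iy}2)|^2=\pi/\cosh(\pi y/2)$. For (21), complete the square and sum the Gaussian centred at $(\mathbf r+\mathbf r')/2$.

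Drop the terms with $t_k<n^{-C}$. Call the terms with $t_k>1$ the short-range kernel, which is $O(e^{-r^2/2}/r)$. For the remaining $\tilde O(1)$ values of $t$, use (21) and replace each $f$ by $\max(f-n^{-C},0)$. All these errors are negligible.

Each new function $f$ takes values in $[0,1]$ and has Lipschitz constant $O(t)$. It is supported within distance $\tilde O(1/t)$ of its centre $\mathbf z$. The resulting long-range kernel has the form

$$2\sum_fc_f\,f(\mathbf r)f(\mathbf r'),\qquad0<c_f\lesssim t,$$

and is bounded by an absolute constant. By (4), we may drop every $f$ whose support is farther than $\Delta$ from all nuclei. This leaves $n^{O(1)}$ functions.

Write $f_{ij}=\langle\phi_i|f|\phi_j\rangle$ and $\rho_f=\sum_{ij}f_{ij}a_i^\dagger a_j$. The long-range part of $H$ is

$$\sum_fc_f\rho_f^2-\sum_{ik}\Big(\sum_f\sum_jc_ff_{ij}f_{jk}\Big)a_i^\dagger a_k. \tag{22}$$

**Local terms.** By (3) and (4), three kinds of coefficient are bounded by $\tilde O(1)\exp[-\Omega(\text{span}/b^2)]$:

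- The one-electron integrals. Summing the nuclear attraction over the chain costs a factor $\sum_s(1+|s-s(i)|)^{-1}=O(\log n)$.
- The integrals of the short-range kernel.
- The coefficients of the second term in (22), because the long-range kernel is bounded.

Discard those of span greater than $\Delta$, at negligible cost. The rest can be collected into link operators $k_x$ of norm $\tilde O(1)$.

**Averaged charges.** Fix $f$, with scale $t$. Let $f_x$ be its value at the first nucleus of cell $x$, and let $N_x$ be the electron number of that cell. By orthonormality,

$$\rho_f=Q+D,\qquad Q=\sum_xf_xN_x,\qquad D=\sum_{ij}\langle\phi_i|f-f_{x(i)}|\phi_j\rangle a_i^\dagger a_j,$$

where $x(i)$ is the cell of orbital $i$. The coefficient matrix of $D$ is symmetric. By the Lipschitz bound, its entries are at most $\tilde O(t)\exp[-\Omega(\text{span}/b^2)]$.

Call a cell *near* if one of its nuclei is within $\Delta$ of the support of $f$. An entry of $D$ is negligible unless both of its cells are near and its span is at most $\Delta$. Discard the negligible entries.

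Let $I$ be the smallest interval containing all links that touch a near cell, and put $\ell=|I|$. By (3), $\ell\lesssim1/t$, and all cells along $I$ lie within $\tilde O(1/t)$ of $\mathbf z$. For each $t$, only $\tilde O(1)$ lattice points $\mathbf z$ are that close to a given cell. Thus these intervals satisfy (N3).

The operator $D$ is now a sum over $I$ of link operators of norm $\tilde O(t)$. Summation by parts gives

$$Q=\text{const}+\sum_{x\in I}(f_x-f_{x+1})u_x,\qquad|f_x-f_{x+1}|\lesssim t,\qquad\|Q\|\lesssim\ell.$$

Multiply $Q$ and $D$ by $\sqrt{c_f\ell}\lesssim1$. Since $t\lesssim1/\ell$, they then satisfy (N2) and (N4). Up to a negligible error,

$$c_f\rho_f^2=\frac{(Q+D)^2}\ell=\frac{-Q^2+\{Q,D\}+D^2}\ell+\frac{2Q^2}\ell.$$

The first term on the right has the form required in (7).

**Positive squares.** It remains to rewrite $2Q^2/\ell$. The constant part of $Q$ produces only terms linear in the $u_x$, which go into the $U_x$. What is left is $Q_I^2/|I|$, where $Q_J=\sum_{x\in J}g_xu_x$ and $|g_x|\lesssim1/\ell$.

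Split an interval $J$ into halves $J'$ and $J''$, of sizes $a$ and $a'$ with $|a-a'|\le1$. Then

$$\frac{Q_J^2}{|J|}=\frac{Q_{J'}^2}a+\frac{Q_{J''}^2}{a'}-\frac1{|J|}\Big(\sqrt{\tfrac{a'}a}\,Q_{J'}-\sqrt{\tfrac a{a'}}\,Q_{J''}\Big)^2. \tag{23}$$

Apply (23) recursively, starting from $I$ and ending at single links. The final positive terms $g_x^2u_x^2$ go into the $U_x$.

Each negative square is a term of (7) with interval $J$ and $D=0$. Its coefficients are $\tilde O(1/\ell)$, and hence $\tilde O(1/|J|)$. A link lies in $O(\log n)$ of these subintervals for each original interval, so (N3) still holds.

Finally, absorb $E_{\rm nuc}$ into $U_1$, and choose the constants so that the total discarded norm is at most $1/n$. This proves Lemma 1. ∎
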